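\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\SSS}{\mathbb S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\dint}{\mathrm d}
\newcommand{\C}{\mathcal C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}
\title{\bf The maximum entropy principle for intersections\\ of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We determine the volume of the intersection of two high-dimensional convex bodies, one of which is rotated at random about the origin. The bodies need no symmetry, smoothness or product structure, and they need not contain the origin. An explicit quantity built from Gaussian widths decides whether they meet. When they do, the logarithmic volume of the intersection is the value of a maximum entropy problem in which the two bodies interact only through a few real parameters. The error is polynomially small and uniform over all bodies of the natural size. For translated Orlicz balls the formula becomes a one-dimensional entropy problem with Gaussian side information.
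\end{abstract}

\section{Introduction and main results}

Let $K,L\subset\R^d$ be convex bodies, with $d$ large. The study of the volume of $K\cap L$ goes back to Schechtman and Schmuckenschl\"ager \cite{SS}, who found a threshold for two $\ell_p^d$-balls. Kabluchko and Prochno \cite{KP} explained this threshold by the maximum entropy principle and extended it to the Orlicz balls
\[
B_M^d(dR)=\Big\{x\in\R^d:\ \sum_{i=1}^dM(x_i)\le dR\Big\},
\]
where $M$ is even, convex, and vanishes only at $0$. They showed that the volume radius of such a ball tends to the exponential of the entropy of a one-dimensional Gibbs density. Further developments include \cite{BW,Sad}. In these results every constraint is a sum over one common system of coordinates, so that an exponential change of measure makes the coordinates independent.

In this paper we ask what remains of the principle for arbitrary bodies. Some assumption on the relative position is needed, and we take the generic one. That is, we study
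\[
\vol_d(K\cap UL),\qquad U\ \text{uniformly distributed on the orthogonal group }O(d).
\]
Even for two Orlicz balls, the natural Gibbs measures are now no longer products.

The expected volume is easy to compute in polar coordinates, but it can be misleading. For instance, if $K=L=[s,1]^d$ with $0<s<1$, the expectation is at least $e^{-Cd}$, while the intersection is empty with high probability (see below). We are interested in the typical volume.

Several related questions have been answered. Gordon's theorem \cite{Gor} and the approximate kinematic formula \cite{ALMT} decide whether randomly rotated cones meet, and \cite{LT} treats convex bodies under random rigid motions, where the translation is averaged as well. The typical volume cut out of a sphere by independent random half-spaces is given by Gardner's formula \cite{Gar}, proved in the convex regime by Shcherbina and Tirozzi \cite{ST}; see also \cite{BPS}. For random rotations and potentials that are sums over coordinates, analogous formulas were predicted in statistical physics \cite{SK}. Rigorous results of this kind are known for convex minimization \cite{GAK}, for linear estimation at high temperature \cite{LFSW}, and for orthogonally invariant Ising models \cite{OAI}. To our knowledge, no formula was known for general convex bodies.

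\subsection{Main results}

Put $\|x\|=|x|/\sqrt d$, where $|\cdot|$ is the Euclidean norm, and let $\D=\{x:\|x\|\le1\}$. We write $h$ for differential entropy, $G$ for a standard Gaussian vector in $\R^d$, and
\[
H(v)=\tfrac12\log(2\pi ev).
\]
For non-empty compact convex sets $A,B\subset\R^d$ define
\[
w_A(r)=\frac1d\,\E\max_{x\in A\cap r\D}\langle G,x\rangle,\qquad
\Delta(A,B)=\sup_r\big(w_A(r)^2+w_B(r)^2-r^2\big).
\]
The supremum runs over those $r\ge0$ for which $r\D$ meets both sets. Note that $0\le w_A(r)\le r$.

For $v>0$ and $a\in\R$, the \emph{core} of a convex body $K$ is the closure $\C_K(v,a)$ of the set
\[
\big\{\E X:\ X\text{ is a random vector in }K,\ \ \E\|X-\E X\|^2\le v,\ \ h(X)\ge da\big\}.
\]
Cores are convex, by (E3) below. The maximum entropy functional of the pair $K,L$ is
\begin{equation}\label{eq:Phi}
\Phi(K,L)=\sup\Big\{a+b-H(v):\ \Delta\big(\C_K(v,a),\C_L(v,b)\big)\ge0\Big\},
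\end{equation}
where only non-empty cores are considered. Each body enters \eqref{eq:Phi} only through the widths of its own cores.

\begin{thmalpha}\label{thm:A}
Let $R\ge1$ and $\delta>0$. There are $C,c>0$, depending only on $R$ and $\delta$, with the following property. Let $K,L\subset R\D$ be convex bodies of volume at least $R^{-d}$. Then, with probability at least $1-Ce^{-c\sqrt d}$:
\begin{enumerate}
\item[(i)] if $\Delta(K,L)\le-\delta$, then $K\cap UL=\emptyset$;
\item[(ii)] if $\Delta(K,L)\ge\delta$, then
\[
\Big|\frac1d\log\vol_d(K\cap UL)-\Phi(K,L)\Big|\le Cd^{-1/24}.
\]
\end{enumerate}
\end{thmalpha}

For $K=L=[s,1]^d$, splitting $G$ into its positive and negative parts gives $w_K(r)\le r/\sqrt2-s/\sqrt{2\pi}$ for $r\ge s$. Hence $\Delta(K,K)\le-s^2/2$, and the intersection is typically empty. On the other hand, polar coordinates and the Cauchy--Schwarz inequality show that its expected volume is at least $\vol_d(K)^2/\vol_d(\D)$.

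If the translation may be chosen after the rotation, the constraint in \eqref{eq:Phi} disappears. Let $s_K(v)$ be the supremum of $h(X)/d$ over random vectors $X$ in $K$ with $\E\|X-\E X\|^2\le v$.

\begin{thmalpha}\label{thm:B}
Let $K,L\subset R\D$ be convex bodies of volume at least $R^{-d}$. With probability at least $1-Ce^{-c\sqrt d}$,
\[
\Big|\frac1d\log\max_{z\in\R^d}\vol_d\big(K\cap(UL+z)\big)-\sup_{v>0}\big(s_K(v)+s_L(v)-H(v)\big)\Big|\le Cd^{-1/12},
\]
where $C,c$ depend only on $R$. If $K$ and $L$ are origin-symmetric, the maximum is attained at $z=0$.
\end{thmalpha}

Our last result concerns Orlicz balls, for which no bound on the diameter is needed. Fix Orlicz functions $M_1,M_2$, radii $R_1,R_2>0$ and $z_1,z_2\in\R$. Let $\mathbf 1=(1,\dots,1)$ and
\[
K_d=B_{M_1}^d(dR_1)+z_1\mathbf 1,\qquad L_d=B_{M_2}^d(dR_2)+z_2\mathbf 1.
\]
Let $g$ be a standard Gaussian variable. Call square integrable real random variables $X_1,X_2$, defined jointly with $g$, \emph{admissible} if $\E M_j(X_j-z_j)\le R_j$ for $j=1,2$. Define
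\begin{align*}
\Delta_*&=\sup\Big\{(\E gX_1)^2+(\E gX_2)^2-\max_j\E X_j^2\Big\},\\
\Phi_*&=\sup\Big\{h(X_1|g)+h(X_2|g)-H\big(\max_j\E\Var(X_j|g)\big):\
(\E gX_1)^2+(\E gX_2)^2\ge\max_j\E\big[\E(X_j|g)^2\big]\Big\}.
\end{align*}
Both suprema run over admissible pairs, with finite conditional entropies in the second one.

\begin{thmalpha}\label{thm:C}
If $\Delta_*<0$, then $K_d\cap UL_d=\emptyset$ with probability tending to $1$. If $\Delta_*>0$, then
\[
\vol_d(K_d\cap UL_d)^{1/d}\longrightarrow e^{\Phi_*}\qquad\text{in probability, as }d\to\infty.
\]
If $z_1=z_2=0$, then $\Delta_*>0$ and $\Phi_*=\sup_{v>0}\big(s_1(v)+s_2(v)-H(v)\big)$, where
\[
s_j(v)=\sup\{h(X):\ \E M_j(X)\le R_j,\ \E X^2\le v\}.
\]
\end{thmalpha}

We make no claim about a prescribed rotation or about the volume in the critical window $\Delta=o(1)$. The exponents in the error terms have not been optimized.

\subsection{The maximum entropy principle \& Gibbs measures}

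The following informal argument explains \eqref{eq:Phi} and is not used in the proofs. Suppose that the uniform distribution on $K\cap UL$ has barycenter $m=Um'$ and variance $v$ per coordinate. It then lives near a sphere around $m$ whose volume is about $e^{dH(v)}$. Among distributions with this barycenter and variance, those of maximal entropy on $K$ and on $L$ are Gibbs measures, with densities proportional to $e^{\langle\theta,x\rangle-t|x|^2/2}$. Let their entropies be $da$ and $db$. They occupy fractions $e^{d(a-H(v))}$ and $e^{d(b-H(v))}$ of the sphere. If the rotation makes these two sets independent, their intersection has volume $e^{d(a+b-H(v))}$.

This independence does hold, simultaneously for all barycenters. The barycenter itself adapts to $U$, and it may be any point of $\C_K(v,a)\cap U\C_L(v,b)$. The volume problem is thereby reduced to the question of whether two convex sets meet, and the sign of $\Delta$ answers that question.

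Both steps use earlier ideas. To fix the barycenter we plant many nearly orthogonal samples, as in the multi-sample approach to TAP free energies of Chen, Panchenko and Subag \cite{CPS}. To decide whether two sets meet we use two directions that correspond to the messages of vector approximate message passing \cite{RSF}, which was analyzed for non-separable functions in \cite{FPRSS}. We do not run that algorithm. Instead we bound the law of the two directions by a Kac--Rice type change of variables. This uses the expected determinant formula of finite free probability \cite{MSS} and a coefficient estimate in the spirit of \cite{Gur}.

\medskip
Section \ref{sec:prelim} collects background. In Section \ref{sec:meet} we determine when two convex sets meet, and in Section \ref{sec:free} we compute the free energy at fixed barycenters. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:vol}, and Theorem \ref{thm:C} in Section \ref{sec:orlicz}.

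\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Constants $C,c>0$ depend only on $R$ and $\delta$ unless stated otherwise, and may change from line to line. We assume that $d$ is large. \emph{With high probability} means with probability at least $1-Ce^{-c\sqrt d}$. We write $\nu$ for the uniform probability measure on $\SSS^{d-1}$, $\omega_k$ for the area of the unit sphere of $\R^k$, and $\gamma_s$ for the density of $sG$. Relative entropy is denoted by $\KL$, and $\dist$ refers to $|\cdot|$.

\subsection{Entropy and concentration}

We use the following standard facts.

\begin{itemize}
\item[(E1)] $h(X)\le dH(\E\|X-\E X\|^2)$, and entropy is subadditive.
\item[(E2)] If $V$ is continuous on a convex body $K$, then $\log\int_Ke^{-V}=\max\,(h(X)-\E V(X))$ over random vectors in $K$. If the barycenter is prescribed in the interior of $K$, the maximum is attained by a density proportional to $e^{\langle\theta,x\rangle-V(x)}$ on $K$, for some $\theta$.
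\item[(E3)] If $X_0,X_1$ have densities and are optimally coupled for the quadratic cost, then $h((1-s)X_0+sX_1)$ is concave in $s\in[0,1]$ \cite{McC}. The standard deviation is convex in $s$, so cores are convex.
\item[(C1)] Call a law \emph{$\sigma$-log-concave} if its density is $e^{-\sigma|x|^2/2}$ times a log-concave function. Such a law satisfies $\Var f\le\sigma^{-1}\E|\nabla f|^2$. Moreover $\Pro[|f-\E f|>s]\le2e^{-\sigma s^2/2}$ for $1$-Lipschitz $f$ \cite{BGL}.
\item[(C2)] If $F$ on $O(d)$ is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then for all real $s$,
\[
\log\E e^{s(F-\E F)}\le2|s|\ell+Cs^2\ell^2/d.
\]
This is concentration on each of the two components \cite[Chapter 5]{Me}, together with the fact that their means differ by at most $2\ell$. By the entropy inequality, every law $Q$ on $O(d)$ then satisfies
\[
\E_QF\le\E F+2\ell+C\ell\sqrt{\KL(Q\,|\,\mathrm{Haar})/d}.
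\]
\end{itemize}

Throughout, $t=d^{-1/4}$. For $A\subset R\D$ and $\theta\in\SSS^{d-1}$ put
\[
w_A(r,\theta)=d^{-1/2}\max_{x\in A\cap r\D}\langle\theta,x\rangle.
\]
This function is $R$-Lipschitz in $\theta$, and its mean is $w_A(r)+O(1/d)$. Concentration on the sphere \cite{AGM} gives
\begin{equation}\label{eq:typical}
\nu\big\{\theta:\ |w_A(r,\theta)-w_A(r)|>t\big\}\le Ce^{-c\sqrt d}.
\end{equation}

\subsection{Ka\v sin's theorem}

We need Ka\v sin's theorem in the volumetric form due to Szarek \cite{Sz}, and recall the short proof.

\begin{lemma}\label{lem:kashin}
Let $N_1,N_2\le|\cdot|$ be norms with $\int N_j^{-d}\,\dint\nu\le V^d$. With probability at least $1-e^{-d}$, every $\theta\in\SSS^{d-1}$ satisfies $\max(N_1(\theta),N_2(U\theta))\ge(12eV^2)^{-1}$.
\end{lemma}

\begin{proof}
The integral $\int(N_1(\theta)N_2(U\theta))^{-d}\dint\nu$ has expectation at most $V^{2d}$. If both norms are at most $s\le1$ at some point, they are at most $2s$ on a cap of measure at least $(s/3)^d$. The integral is then at least $(12s)^{-d}$. Apply Markov's inequality.
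\end{proof}

Let $K,L$ be as in Theorem \ref{thm:A}. Averaging over $z\in K$ gives a point $z_K$ such that $K_0=(K-z_K)\cap(z_K-K)$ has volume at least $2^{-d}\vol_d(K)$. Define $z_L$ and $L_0$ likewise. By the Blaschke--Santal\'o inequality, Lemma \ref{lem:kashin} applies with $V=C$ to the support functions of $K_0$ and $L_0$ divided by $2R\sqrt d$. Hence, with high probability,
\begin{equation}\label{eq:kashin}
K-UL\supset z_K-Uz_L+c\,\D.
\end{equation}

\section{When do two convex sets meet?}\label{sec:meet}

The aim of this section is the following statement.

\begin{proposition}\label{prop:meet}
Let $A,B\subset R\D$ be non-empty compact convex sets and put $\varrho=\dist(A,UB)/\sqrt d$. With high probability,
\[
\Delta(A,B)\ge-C(\varrho+t)\qquad\text{and}\qquad\varrho^2\le C\big(\max(-\Delta(A,B),0)+t\big).
\]
\end{proposition}

We obtain it from a lemma about the minimizer of a convex function. Neither the minimizer nor the gradient at it is uniformly distributed in direction. Nevertheless, the plane they span has an orthonormal basis that behaves as if it were.

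Let $\tau=d^{-2}$. Let $\varphi,\psi$ be smooth functions on $\R^d$ with $|\nabla\varphi(0)|,|\nabla\psi(0)|\le d$. Assume that their Hessians lie between $\tau I$ and $2I$ and are $\tau^{-1}$-Lipschitz in operator norm. Let $g_1,g_2$ be standard Gaussian vectors, with $g_1,g_2,U$ independent. Let $x$ be the minimizer of
\[
\varphi(x)+\psi(Ux)-\tau\langle g_1,x\rangle-\tau\langle g_2,Ux\rangle,
\]
and put $\xi=\nabla\varphi(x)-\tau g_1$. With $y=Ux$ and $\eta=-U\xi$, optimality says that $\eta=\nabla\psi(y)-\tau g_2$.

\begin{lemma}\label{lem:cavity}
Let $E_1,E_2\subset\SSS^{d-1}$ be Borel sets. With probability at least $1-d^C(\nu(E_1)+\nu(E_2))-Ce^{-cd}$, there are orthonormal vectors $u_1,u_2$ with $u_1\notin E_1$ and $Uu_2\notin E_2$ such that
\[
x=\beta_1u_1+\beta_2u_2,\qquad\xi=\alpha_1u_1-\alpha_2u_2,\qquad\alpha_j,\beta_j>0.
\]
The constants are absolute.
\end{lemma}

\begin{proof}
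\emph{Step 1: non-degeneracy.} Given $U$, the vectors $g_\pm=g_1\pm U^*g_2$ are independent Gaussians. We have $T(x)=\tau g_+$, where the map $T=\nabla\varphi+U^*\nabla\psi(U\cdot)$ has derivative between $2\tau I$ and $4I$. Also $\xi=\nabla\varphi(x)-\tau(g_++g_-)/2$, and $x$ does not depend on $g_-$. Outside an event of probability $Ce^{-cd}$ we therefore have
\[
|x|\ge\tau/4,\qquad\dist(\xi,\R x)\ge\tau/2,\qquad|x|,|\xi|\le d^5.
\]
The Gram matrix $S$ of $(x,\xi)$ then belongs to $\mathcal S=\{S:\ d^{-C}I\le S\le d^CI\}$.

\emph{Step 2: the candidate bases.} For $k\in\{0,\dots,d\}$ put $p=\min(\max(k,1),d-1)/d$. For $\lambda>0$ let $\lambda_1=(1-p)\lambda$, $\lambda_2=p\lambda$, and
\[
f_1=\lambda_1x+\xi,\qquad f_2=\lambda_2x-\xi.
\]
These two vectors are orthogonal exactly when
\[
p(1-p)|x|^2\lambda^2+(2p-1)\langle x,\xi\rangle\lambda-|\xi|^2=0.
\]
Let $\lambda=\lambda(k,S)$ be the unique positive root. Then $|f_1||f_2|=\lambda\sqrt{\det S}$, and for $S\in\mathcal S$ the numbers $\lambda,|f_1|,|f_2|$ lie in $[d^{-C},d^C]$. Since $\lambda x=f_1+f_2$ and $\lambda\xi=\lambda_2f_1-\lambda_1f_2$, the vectors $u_j=f_j/|f_j|$ give a representation of the required form. Call $k$ \emph{bad} if $u_1\in E_1$ or $Uu_2\in E_2$. It remains to bound the probability $P$ that $S\in\mathcal S$ and every $k$ is bad.

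\emph{Step 3: the density.} Given $U$, the map
\[
(x,\xi)\mapsto(\tau g_1,\tau g_2)=\big(\nabla\varphi(x)-\xi,\ \nabla\psi(Ux)+U\xi\big)
\]
is a diffeomorphism of $\R^{2d}$. With $H_1=\nabla^2\varphi(x)$ and $H_2=\nabla^2\psi(y)$, the conditional density of $(x,\xi)$ is therefore
\[
\det(H_1+U^*H_2U)\,\gamma_\tau(\nabla\varphi(x)-\xi)\,\gamma_\tau(\nabla\psi(y)-\eta).
\]
Fix $x,\xi$ and average over $U$ with $Ux=y$ and $U\xi=-\eta$ prescribed. Such a $U$ can be generated as $QU'$. Here $U'$ is uniform on $O(d)$, and $Q$ is an orthogonal map, depending on $U'x$ and $U'\xi$, which differs from the identity on a subspace of dimension at most $4$. The matrices $H_1+U^*H_2U$ and $H_1+U'^*H_2U'$ have eigenvalues in $[2\tau,4]$, and their difference has rank at most $8$. By interlacing, their determinants agree up to a factor $d^C$.

Let $e_k$ denote the $k$-th elementary symmetric function of the eigenvalues. Diagonalizing $H_1$ and expanding in principal minors gives
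\[
\E\det(H_1+U'^*H_2U')=\sum_{k=0}^d\binom dk^{-1}e_k(H_1)\,e_{d-k}(H_2).
\]
In the $k$-th term we use the parameters of Step 2 that belong to $k$. We have
\[
e_k(H_1)\le\frac{\det(H_1+\lambda_1I)}{\lambda_1^{d-k}},\qquad
e_{d-k}(H_2)\le\frac{\det(H_2+\lambda_2I)}{\lambda_2^{k}},\qquad
\binom dk\lambda_1^{d-k}\lambda_2^k\ge\frac{\lambda^d}{4(d+1)}.
\]
Define
\[
F_1(x,\xi)=\det(H_1+\lambda_1I)\,\gamma_\tau(\nabla\varphi(x)-\xi),\qquad
F_2(y,\eta)=\det(H_2+\lambda_2I)\,\gamma_\tau(\nabla\psi(y)-\eta).
\]
Lebesgue measure on pairs $(x,\xi)$ induces the density $\frac14\omega_d\omega_{d-1}(\det S)^{(d-3)/2}$ on Gram matrices. Under the product of Lebesgue and Haar measure, and given $S$, the pairs $(x,\xi)$ and $(y,-\eta)$ are independent and uniform among pairs with Gram matrix $S$. Write $\E_S$ for this average. Then
\begin{equation}\label{eq:KR}
P\le d^C\sum_{k=0}^d\int_{\mathcal S}\omega_d\omega_{d-1}(\det S)^{(d-3)/2}\,\lambda^{-d}\;\E_S\big[F_1F_2\,\mathbf 1_{\{k\text{ is bad}\}}\big]\,\dint S.
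\end{equation}

\emph{Step 4: cancellation.} Fix $k$ and $S$, hence $\lambda_1$ and $\lambda_2$. Regard $F_1$ as a function of $(f_1,f_2)$, through $x=(f_1+f_2)/\lambda$ and $\xi=f_1-\lambda_1x$. For every fixed $f_1$,
\[
\int_{\R^d}F_1\,\dint f_2=\lambda^d\int_{\R^d}\det(\nabla^2\varphi(x)+\lambda_1I)\,\gamma_\tau(\nabla\varphi(x)+\lambda_1x-f_1)\,\dint x=\lambda^d.
\]
Moreover, $\log F_1$ is Lipschitz, with a constant polynomial in $d$, on the region that we consider. Under $\E_S$ and given $f_1$, the vector $f_2$ is uniform on a sphere in $f_1^\perp$. Thicken this sphere by $d^{-C}$ in the radial direction and in the direction of $f_1$, so that $F_1$ changes by at most a factor $e$. Comparing with the last display gives
\[
\E_S[F_1\,|\,f_1]\le\frac{d^C\lambda^d}{\omega_{d-1}|f_2|^{d-2}}.
\]
Since $Uf_2=\lambda_2y+\eta$ and $Uf_1=\lambda_1y-\eta$, the same argument gives
\[
\E_S[F_2\,|\,Uf_2]\le\frac{d^C\lambda^d}{\omega_{d-1}|f_1|^{d-2}}.
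\]
The directions of $f_1$ and $Uf_2$ are uniform under $\E_S$. Insert these bounds and $\det S=|f_1|^2|f_2|^2/\lambda^2$ into \eqref{eq:KR}. All $d$-th powers cancel, and the integrand is at most
\[
d^C\,\frac{\omega_d}{\omega_{d-1}}\,\frac{\lambda^3}{|f_1||f_2|}\,\big(\nu(E_1)+\nu(E_2)\big).
\]
The factor in front of the bracket and the measure of $\mathcal S$ are both at most $d^C$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meet}]
Since $U^*$ is also uniform, we may assume that $\varrho=\dist(A,U^*B)/\sqrt d$. Take
\[
\varphi(x)=\tfrac12\E\,\dist(x+\tau G,A)^2+\tfrac\tau2|x|^2,
\]
and define $\psi$ from $B$ in the same way. These functions satisfy the assumptions of Lemma \ref{lem:cavity}. Let $E_1$ be the union of the exceptional sets in \eqref{eq:typical} over the radii $r\in d^{-1}\mathbb N$ with $r\le C$, and define $E_2$ likewise for $B$. We work on the event of the lemma, and assume also that $|g_1|,|g_2|\le2\sqrt d$. Comparing the value at $x$ with the value at $0$ shows that $\|x\|\le C$.

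Let $q_1$ and $q_2$ be the points of $A$ and $U^*B$ nearest to $x$. Then $x-q_1=\xi$ and $x-q_2=-\xi$, up to errors of length $C\tau\sqrt d$. In particular $2|\xi|\ge\varrho\sqrt d-C\tau\sqrt d$. The variational inequalities for $q_1$ and $q_2$ give
\begin{equation}\label{eq:sep}
\langle\xi,x_2-x_1\rangle\ge2|\xi|^2-C\tau d\qquad\text{for all }x_1\in A,\ x_2\in U^*B.
\end{equation}
Applied to a closest pair, this yields $\|\xi\|\le\varrho/2+t$.

For the first inequality, observe that $\|q_j-x\|\le\varrho/2+2t$. Choose a grid radius $r$ between $\|x\|+\varrho/2+2t$ and $\|x\|+\varrho/2+3t$. Testing with $q_1$ and $Uq_2$, and using $u_1\notin E_1$ and $Uu_2\notin E_2$, we get
\[
w_A(r)\ge\beta_1/\sqrt d-C(\varrho+t),\qquad w_B(r)\ge\beta_2/\sqrt d-C(\varrho+t).
\]
Since $\beta_1^2+\beta_2^2=|x|^2$, it follows that $\Delta(A,B)\ge-C(\varrho+t)$.

For the second inequality we may assume that $\varrho\ge t$. Choose a grid radius $r$ at which the supremum defining $\Delta(A,B)$ is attained up to $Ct$. Let $x_1\in A\cap r\D$ maximize $\langle u_1,\cdot\rangle$, and let $x_2\in U^*B\cap r\D$ maximize $\langle u_2,\cdot\rangle$. The numbers $b_j=\langle u_j,x_j\rangle/\sqrt d$ satisfy
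\[
b_j\ge-t,\qquad b_1^2+b_2^2\ge r^2-\kappa,\qquad\text{where }\kappa=\max(-\Delta(A,B),0)+Ct.
\]
As $u_1\perp u_2$ and $\|x_2\|\le r$,
\[
\langle u_1,x_2-x_1\rangle/\sqrt d\le\sqrt{r^2-b_2^2}-b_1\le\sqrt\kappa+2t.
\]
The same bound holds for $\langle u_2,x_1-x_2\rangle/\sqrt d$. Because $\xi=\alpha_1u_1-\alpha_2u_2$ with $\alpha_j>0$, we obtain
\[
\langle\xi,x_2-x_1\rangle\le\sqrt2\,|\xi|\sqrt d\,(\sqrt\kappa+2t).
\]
Together with \eqref{eq:sep}, this gives $\varrho\le C\sqrt\kappa$.
\end{proof}

\section{The free energy at fixed barycenters}\label{sec:free}

Let $K,L\subset R\D$ be convex bodies and put $\sigma=d^{-1/12}$. For a random pair $(X,Y)$ in $K\times L$ with a density, write $\bar X=X-\E X$ and $\bar Y=Y-\E Y$. Define
\[
J_U(X,Y)=h(X,Y)+\E\log\gamma_\sigma(\bar X-U\bar Y)-\frac\sigma2\,\E\big(|\bar X|^2+|\bar Y|^2\big).
\]
For $m,m'\in R\D$ let
\[
F_U(m,m')=\sup_{(X,Y)}\Big(J_U(X,Y)-\frac2{\sigma^2}\big(|\E X-m|^2+|\E Y-m'|^2\big)\Big),\qquad\bar F(m,m')=\E F_U(m,m').
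\]
By (E2), the supremum may be restricted to $\sigma$-log-concave pairs. If $s=\E\|\bar X-U\bar Y\|^2/\sigma^2$, then (E1) gives
\begin{equation}\label{eq:apriori}
J_U(X,Y)\le h(Y)+\frac d2(\log s+1-s)\le dH(R^2).
\end{equation}

\begin{lemma}\label{lem:conc}
The function $U\mapsto F_U(m,m')$ is $d^{3/4}$-Lipschitz. With high probability,
\[
|F_U(m,m')-\bar F(m,m')|\le C\sigma d\qquad\text{for all }m,m'\in R\D.
\]
\end{lemma}

\begin{proof}
The only term that depends on $U$ is $\sigma^{-2}\E\langle\bar X,U\bar Y\rangle$. For a $\sigma$-log-concave pair, (C1) shows that the cross-covariance matrix has operator norm at most $1/\sigma$. The Lipschitz constant is thus at most $\sqrt d\,\sigma^{-3}=d^{3/4}$. By (C2), for fixed $m,m'$ a deviation of $\sigma d$ has probability at most $2e^{-cd^{4/3}}$. Finally, $F_U$ is $C\sqrt d/\sigma^2$-Lipschitz in $(m,m')$, so it suffices to take a union bound over a $\sigma^3\sqrt d$-net. Such a net has at most $e^{Cd\log d}$ points.
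\end{proof}

The next two lemmas identify $\bar F$. Their constants also depend on a given number $C_0$.

\begin{lemma}\label{lem:upper}
If $\bar F(m,m')\ge-C_0d$, there are $v\in[c,C]$ and $a,b\in[-C,C]$ such that
\[
\dist\big(m,\C_K(v,a)\big)+\dist\big(m',\C_L(v,b)\big)\le C\sigma\sqrt d,\qquad\bar F(m,m')\le d\big(a+b-H(v)+C\sigma\big).
\]
\end{lemma}

\begin{proof}
For each $U$ choose a $\sigma$-log-concave pair $(X_U,Y_U)$ that attains $F_U(m,m')$ up to $1$. By Lipschitz continuity, the choice can be made constant on the cells of a finite partition of $O(d)$. Let $v_U=\E\|\bar X_U\|^2$ and $v_U'=\E\|\bar Y_U\|^2$.

With probability at least $1/2$ we have $F_U\ge\bar F-\sigma d$. On this event, \eqref{eq:apriori} and (E1) imply
\[
\|\E X_U-m\|+\|\E Y_U-m'\|\le C\sigma,\qquad|v_U-v_U'|\le C\sigma,\qquad v_U'\ge c.
\]
So there are $v_0\in[c,R^2]$ and a part $\mathcal U$ of this event, of Haar measure at least $c\sigma$, on which $v_U$ and $v'_U$ are within $C\sigma$ of $v_0$. Draw $U$ from Haar measure conditioned on $\mathcal U$, and then draw $(X,Y)$ from the law of $(X_U,Y_U)$.

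Put $k(x,y,U)=\gamma_\sigma\big(x-m-U(y-m')\big)$, and let $\bar k(x,y)$ be its Haar average. The penalty in $F_U$ dominates the cost of centering at $m,m'$ rather than at the barycenters. Hence
\[
\bar F-\sigma d-1\le h(X,Y|U)+\E\log k(X,Y,U).
\]
We have
\[
h(X,Y)-h(X,Y|U)=\E\,\KL\big(\mathrm{law}(U|X,Y)\,|\,\mathrm{Haar}\big)+\log\mathrm{Haar}(\mathcal U).
\]
The entropy inequality, applied conditionally on $(X,Y)$, therefore gives
\begin{equation}\label{eq:DV}
\bar F\le h(X)+h(Y)+\E\log\bar k(X,Y)+C\sigma d.
\end{equation}

As a function of $x-m$, the kernel $\bar k$ is a radial probability density. Its logarithm is $d^C$-Lipschitz on the relevant ball. Integrating over a shell of width $d^{-C}$ shows that
\[
\bar k(x,y)\le d^Ce^{-dH(\|x-m\|^2)}.
\]
By (C1), $\|X-m\|\ge\sqrt{v_0}-C\sigma$ outside an event of probability $2e^{-c\sigma^3d}$. On that event we use the bound $\bar k\le\sigma^{-d}$. It follows that $\E\log\bar k(X,Y)\le-dH(v_0)+C\sigma d$.

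Take $a=h(X)/d$, $b=h(Y)/d$ and $v=v_0+C\sigma$. Then $\E X\in\C_K(v,a)$ and $\E Y\in\C_L(v,b)$, and these points are within $C\sigma\sqrt d$ of $m$ and $m'$. The asserted inequality follows from \eqref{eq:DV}. Together with $a,b\le H(R^2)$, it also shows that $a,b\ge-C$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $m\in\C_K(v,a)$, $m'\in\C_L(v,b)$ and $a+b-H(v)\ge-C_0$, then
\[
\bar F(m,m')\ge d\big(a+b-H(v)-C\sigma\big).
\]
\end{lemma}

\begin{proof}
We may assume that $v\le R^2$. By continuity, we may also assume that $m,m'$ are the barycenters of random vectors $X,Y$ as in the definition of the cores. By (E1), $a,b\ge-C_0$.

\emph{Step 1: regularization.} Let $\mu_s$ be the law on $K$ with barycenter $m$ and density proportional to $e^{\langle\theta,x\rangle-s|x|^2/2}$. Its total variance is continuous in $s$ and tends to $0$ as $s\to\infty$. Take the least $s\ge\sigma$ for which it is at most $dv$. By (E2), the entropy of $\mu_s$ is at least $d(a-C\sigma)$. Replace the law of $X$ by $\mu_s$, and treat $Y$ in the same way.

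Next contract the vector with the larger variance towards its barycenter until the variances agree. By convexity it stays in its body. Its loss of entropy per coordinate equals the decrease of $H$ evaluated at its variance. At the cost of $C\sigma$ in $a+b-H(v)$, we may therefore assume that $X$ and $Y$ are $\sigma$-log-concave and that
\[
h(X)=da,\qquad h(Y)=db,\qquad\E\|X-m\|^2=\E\|Y-m'\|^2=v\in[c,R^2].
\]

\emph{Step 2: planting the rotation.} Let $N=\lceil\sigma^{-3}\rceil$, and take independent copies $X_1,\dots,X_N$ of $X$ and $Y_1,\dots,Y_N$ of $Y$. Let $\mathbf X$ and $\mathbf Y$ be the $d\times N$ matrices with columns $X_i-m$ and $Y_i-m'$. Put $\mathbf Z=\mathbf X+\sigma\mathbf G$, where $\mathbf G$ is an independent standard Gaussian matrix. Write $\pol(\mathbf M)=\mathbf M(\mathbf M^*\mathbf M)^{-1/2}$. Choose $U$ uniformly among the orthogonal matrices with
\[
U\,\pol(\mathbf Y)=\pol(\mathbf Z),
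\]
and let $Q$ be its law.

If $\mathbf Z$ had independent centered Gaussian entries of variance $v$, then $U$ would be Haar distributed given $\mathbf Y$. By data processing and the formula for the relative entropy of two Gaussian laws,
\begin{equation}\label{eq:KLplant}
\E\,\KL\big(\mathrm{law}(U|\mathbf X,\mathbf Y)\,|\,\mathrm{Haar}\big)\le\frac{Nd}2\Big(\log\frac v{\sigma^2}+\frac{\sigma^2}v\Big).
\end{equation}
The left-hand side is the sum of $\KL(Q\,|\,\mathrm{Haar})$ and the mutual information between $U$ and $(\mathbf X,\mathbf Y)$. The joint law is invariant under simultaneous permutations of the columns. By subadditivity,
\begin{equation}\label{eq:l1}
h(X_1,Y_1|U)\ge d\Big(a+b-\frac12\log\frac v{\sigma^2}-C\sigma^2\Big).
\end{equation}
The same invariance gives $\E[X_1|U]=\E[N^{-1}\sum_iX_i\,|\,U]$, and similarly for $Y_1$. Hence
\begin{equation}\label{eq:l2}
\E\big|\E[X_1|U]-m\big|^2+\E\big|\E[Y_1|U]-m'\big|^2\le2dv/N\le C\sigma^3d.
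\end{equation}

By (C1), the entries of $\mathbf Y^*\mathbf Y/d$ and $\mathbf Z^*\mathbf Z/d$ have variance at most $C/(\sigma d)$. The means of these matrices are $vI$ and $(v+\sigma^2)I$. For $\mathbf M\in\{\mathbf Y,\mathbf Z\}$, comparing singular values yields
\[
\E\big\|\mathbf M-\sqrt{dv}\,\pol(\mathbf M)\big\|_{\HS}^2\le\frac dv\,\E\big\|\mathbf M^*\mathbf M/d-vI\big\|_{\HS}^2\le CNd\sigma^4.
\]
The triangle inequality gives $\E\|\mathbf X-U\mathbf Y\|_{\HS}^2\le Nd\sigma^2(1+C\sigma)$, and therefore
\begin{equation}\label{eq:l3}
\E\log\gamma_\sigma\big(X_1-m-U(Y_1-m')\big)\ge-d\big(H(\sigma^2)+C\sigma\big).
\end{equation}

\emph{Step 3: return to Haar measure.} Use the conditional law of $(X_1,Y_1)$ given $U$ in the definition of $F_U(m,m')$. Centering at the conditional barycenters only increases the left-hand side of \eqref{eq:l3}. Thus \eqref{eq:l1}--\eqref{eq:l3} give
\[
\E_QF_U(m,m')\ge d\big(a+b-H(v)-C\sigma\big).
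\]
By \eqref{eq:KLplant}, $\KL(Q\,|\,\mathrm{Haar})\le CNd\log d$. Now (C2) and Lemma \ref{lem:conc} show that
\[
\E_QF_U-\bar F\le Cd^{3/4}\sqrt{N\log d}\le C\sigma d.\qedhere
\]
\end{proof}

\section{The volume of intersections of convex bodies}\label{sec:vol}

Let $K,L$ be as in Theorem \ref{thm:A}. For $\eta\in\R$, let $\Phi_\eta$ be the supremum in \eqref{eq:Phi} with the constraint $\Delta\ge0$ replaced by $\Delta\ge-\eta$. Thus $\Phi_0=\Phi(K,L)$, and $\Phi_\eta$ increases with $\eta$. We first show that this relaxation has little effect.

\begin{lemma}\label{lem:stable}
If $\Delta(K,L)\ge\delta$ and $t\le\eta\le c$, then $\Phi_\eta\le\Phi_{-\eta}+C\sqrt\eta$.
\end{lemma}

\begin{proof}
Let $A=\C_K(v,a)$ and $B=\C_L(v,b)$ satisfy $\Delta(A,B)\ge-\eta$. Put $\lambda=C_1\sqrt\eta$, with a large constant $C_1$, and
\[
\tilde A=(1-\lambda)A+\lambda K\subset\C_K\big(v,a+\log(1-\lambda)\big),\qquad
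\tilde B=(1-\lambda)B+\lambda L\subset\C_L\big(v,b+\log(1-\lambda)\big).
\]
The inclusions follow by contracting a random vector towards a point of the body. It suffices to prove that $\Delta(\tilde A,\tilde B)\ge\eta$.

Choose $r,r'\le R$ such that $w_1=w_A(r)$, $w_2=w_B(r)$, $w_1'=w_K(r')$ and $w_2'=w_L(r')$ satisfy
\[
w_1^2+w_2^2\ge r^2-2\eta,\qquad w_1'^2+w_2'^2\ge r'^2+\delta/2.
\]
Put $\tilde w_j=(1-\lambda)w_j+\lambda w_j'$. Let $\theta$ lie outside the exceptional sets \eqref{eq:typical} for $(A,r)$ and $(K,r')$. Let $x\in A\cap r\D$ and $x'\in K\cap r'\D$ maximize $\langle\theta,\cdot\rangle$. Their components orthogonal to $\theta$ have $\|\cdot\|$-norm at most
\[
(w_2^2+C\eta)^{1/2}\le w_2+C\sqrt\eta\qquad\text{and}\qquad(w_2'^2-\delta/4)^{1/2}\le w_2'-c,
\]
respectively. So the point $\tilde x=(1-\lambda)x+\lambda x'\in\tilde A$ satisfies $|\langle\theta,\tilde x\rangle/\sqrt d-\tilde w_1|\le t$. For large $C_1$, its orthogonal component has $\|\cdot\|$-norm at most $\tilde w_2-c\lambda$. Consequently
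\[
\|\tilde x\|^2\le\tilde r^2:=\tilde w_1^2+\tilde w_2^2-c^2\lambda^2+Ct.
\]
This holds for most $\theta$, so \eqref{eq:typical} gives $w_{\tilde A}(\tilde r)\ge\tilde w_1-2t$. In the same way $w_{\tilde B}(\tilde r)\ge\tilde w_2-2t$. Hence $\Delta(\tilde A,\tilde B)\ge c^2\lambda^2-Ct\ge\eta$, if $C_1$ is large enough.
\end{proof}

Consider the functions
\[
V(z)=\vol_d\big(K\cap(UL+z)\big),\qquad
Z(z)=\E_GV(z+\sigma G)=\int_K\int_L\gamma_\sigma(x-Uy-z)\,\dint y\,\dint x.
\]
By the Brunn--Minkowski inequality, $V^{1/d}$ is concave on $K-UL$. By (E2),
\begin{equation}\label{eq:Gibbs}
\Big|\log Z(z)-\sup_{(X,Y)}\Big(J_U(X,Y)-\frac{|\E X-U\E Y-z|^2}{2\sigma^2}\Big)\Big|\le\sigma R^2d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) follows from the first inequality of Proposition \ref{prop:meet}. From now on assume that $\Delta(K,L)\ge\delta$. All statements below hold with high probability.

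\emph{Step 1: smoothing is harmless.} For a small constant $\lambda$, the bodies $K'=(1-\lambda)K+\lambda z_K$ and $L'=(1-\lambda)L+\lambda z_L$ satisfy $\Delta(K',L')\ge\delta-C\lambda\ge0$. Proposition \ref{prop:meet} gives $\dist(K',UL')\le C\sqrt{td}$. By \eqref{eq:kashin},
\[
K-UL\supset K'-UL'+c\lambda\D\supset c_0\D
\]
for a constant $c_0>0$. Concavity of $V^{1/d}$ now gives, for every $z$,
\[
(1-\|z\|/c_0)_+^d\,V(0)\le V(z)\le(1+\|z\|/c_0)^d\,V(0).
\]
Averaging over $z=\sigma G$, we obtain
\begin{equation}\label{eq:soft}
|\log Z(0)-\log V(0)|\le C\sigma d.
\end{equation}
Also $\int V=\vol_d(K)\vol_d(L)\ge R^{-2d}$, and $V$ vanishes outside $2R\D$. Hence $V(0)\ge e^{-Cd}$.

\emph{Step 2: the upper bound.} Take a pair that attains the supremum in \eqref{eq:Gibbs} for $z=0$ up to $1$, and let $m,m'$ be its barycenters. By Lemma \ref{lem:conc},
\[
-Cd\le\log Z(0)\le\bar F(m,m')-\frac{|m-Um'|^2}{2\sigma^2}+C\sigma d.
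\]
In view of \eqref{eq:apriori}, this forces $\|m-Um'\|\le C\sigma$. Lemma \ref{lem:upper} provides $v,a,b$ with
\[
\log Z(0)\le d\big(a+b-H(v)+C\sigma\big),\qquad\dist\big(\C_K(v,a),U\C_L(v,b)\big)\le C\sigma\sqrt d.
\]
Round $v$ up, and $a,b$ down, to multiples of $1/d$. This only enlarges the cores. There are at most $Cd^3$ possible triples, so Proposition \ref{prop:meet} applies to all of them simultaneously. It gives $\Delta(\C_K(v,a),\C_L(v,b))\ge-C\sigma$. By \eqref{eq:soft} and Lemma \ref{lem:stable},
\[
\frac1d\log V(0)\le\Phi_{C\sigma}+C\sigma\le\Phi(K,L)+C\sqrt\sigma.
\]
In particular, the deterministic number $\Phi(K,L)$ is at least $-C$.

\emph{Step 3: the lower bound.} Fix $v,a,b$ that attain \eqref{eq:Phi} up to $\sigma$. By Proposition \ref{prop:meet}, there are $m\in\C_K(v,a)$ and $m'\in\C_L(v,b)$ with $\|m-Um'\|^2\le Ct=C\sigma^3$. For every pair $(X,Y)$,
\[
|\E X-U\E Y|^2\le3\big(|\E X-m|^2+|m-Um'|^2+|\E Y-m'|^2\big).
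\]
Hence \eqref{eq:Gibbs} and Lemmas \ref{lem:conc} and \ref{lem:lower} give
\[
\log Z(0)\ge F_U(m,m')-C\sigma d\ge d\big(\Phi(K,L)-C\sigma\big).
\]
With \eqref{eq:soft} and $\sqrt\sigma=d^{-1/24}$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly $\max Z\le\max V$. Let $z_*$ maximize $V$, let $\lambda=C\sigma$, and put $z=(1-\lambda)z_*+\lambda(z_K-Uz_L)$. By \eqref{eq:kashin} and concavity, $V\ge(1-\lambda)^dV(z_*)$ on $z+2\sigma\D$. So $\log\max V$ and $\log\max Z$ differ by at most $C\sigma d$.

By \eqref{eq:Gibbs}, $\log\max Z$ equals $\sup J_U=\sup_{m,m'}F_U(m,m')$ up to $C\sigma d$. The supremum over $v$ in the theorem is at least $-C$, as the uniform distributions on $K$ and $L$ show. Lemmas \ref{lem:conc}, \ref{lem:upper} and \ref{lem:lower} now identify $d^{-1}\sup_{m,m'}F_U(m,m')$ with that supremum, up to $C\sigma$. For symmetric bodies, $V^{1/d}$ is even and concave on its support, so it is maximal at $0$.
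\end{proof}

\section{The volume of intersections of Orlicz balls}\label{sec:orlicz}

We use a one-dimensional form of (E3). Let $X$ be a square integrable real random variable with conditional quantile function $q_W$ given some random element $W$. Let $g$ be a function of $W$, and let $u$ be uniform on $(0,1)$ and independent of $W$. Put $\tilde X=\E[q_W(u)\,|\,g,u]$. For convex $M$ we have
\begin{equation}\label{eq:quantile}
\begin{gathered}
\E M(\tilde X)\le\E M(X),\qquad\E[\tilde X|g]=\E[X|g],\\
\E\Var(\tilde X|g)\le\E\Var(X|W),\qquad h(\tilde X|g)\ge h(X|W).
\end{gathered}
\end{equation}
These relations follow from Jensen's inequality. For the last one, recall that a density with quantile function $q$ has entropy $\int_0^1\log q'$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Constants may now depend on $M_j,R_j,z_j$.

\emph{Step 1: truncation.} Since $M_j(s)\ge M_j(1)(|s|-1)$, both bodies lie in $\{x:\sum_i|x_i|\le Cd\}$. Apply Lemma \ref{lem:kashin} to the norm $d^{-1/2}\sum_i|x_i|$. It gives $T_0$ such that $K_d\cap UL_d\subset T_0\D$ with probability at least $1-e^{-d}$. For any fixed $T\ge T_0$, we may thus replace the bodies by
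\[
K=K_d\cap T\D,\qquad L=L_d\cap T\D.
\]
For large $T$ these contain cubes of constant side length, so Theorem \ref{thm:A} applies to them.

\emph{Step 2: from $\R^d$ to $\R$.} Let $x(G)$ maximize $\langle G,\cdot\rangle$ on $K\cap r\D$. Let $I$ be an independent uniform index, and put $g=G_I$ and $X_1=x_I(G)$. Then
\[
\E M_1(X_1-z_1)\le R_1,\qquad\E X_1^2\le r^2,\qquad\E gX_1=w_K(r).
\]
Doing the same for $L$ shows that $\Delta(K,L)\le\Delta_*$. Theorem \ref{thm:A}(i) now proves the first assertion.

Next suppose that $\Delta(\C_K(v,a),\C_L(v,b))>0$, and let $r$ be a radius witnessing this. Choose $x(G)$ from a finite set of barycenters of vectors as in the definition of $\C_K(v,a)$. We can do so in such a way that $\|x(G)\|\le r+\varepsilon$ and $\E\langle G,x(G)\rangle/d\ge w_{\C_K(v,a)}(r)-\varepsilon$, for any given $\varepsilon>0$. Given $G$, let $X$ be the corresponding random vector.

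Apply \eqref{eq:quantile} to $X_I$, with $W=(G,I)$ and $g=G_I$. By subadditivity, $h(X_I|W)\ge a$. We obtain a variable $X_1$ with $\E M_1(X_1-z_1)\le R_1$ and
\[
h(X_1|g)\ge a,\quad\E\Var(X_1|g)\le v,\quad\E\big[\E(X_1|g)^2\big]\le(r+\varepsilon)^2,\quad\E gX_1\ge w_{\C_K(v,a)}(r)-\varepsilon.
\]
Construct $X_2$ from $L$ likewise. For small $\varepsilon$, the pair satisfies the constraint in $\Phi_*$. Hence
\begin{equation}\label{eq:orlup}
\Phi_{-\eta}\le\Phi_*\qquad\text{for every }\eta>0.
\end{equation}

\emph{Step 3: from $\R$ to $\R^d$.} Let $(X_1,X_2)$ be admissible, and take $T^2>\max_j\E X_j^2$. Only the separate laws of $(g,X_1)$ and $(g,X_2)$ matter, so we may assume that $\E gX_j\ge0$. Replacing $X_j$ by $z_j+(1-\varepsilon)(X_j-z_j)$ makes the Orlicz constraints strict, and changes all other quantities by $O(\varepsilon)$.

Take $d$ independent copies of $(g,X_1)$, forming vectors $G$ and $X$. By the law of large numbers, $X\in K$ with probability tending to $1$, and $\langle G,X\rangle/d$ and $\|X\|^2$ converge to their means. Together with the same construction for $L$, this shows that if $\Delta_*>0$, then $\Delta(K,L)\ge\delta$ for some $\delta>0$ and all large $T$ and $d$.

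Now assume that $\Delta_*>0$ and that the original pair is feasible for $\Phi_*$, with value $\phi$. Let $\mu$ be the conditional law of $X$ given $G$, and let $m$ be its barycenter. As $d\to\infty$, in probability,
\begin{gather*}
h(\mu)/d\to h(X_1|g),\qquad\textstyle\int\|x-m\|^2\dint\mu\to\E\Var(X_1|g),\qquad\mu(K)\to1,\\
\|m\|^2\to\E\big[\E(X_1|g)^2\big],\qquad\langle G,m\rangle/d\to\E gX_1.
\end{gather*}
Condition $\mu$ on $K$. By the Cauchy--Schwarz inequality, this moves the barycenter by $o(\sqrt d)$ and increases the total variance by at most $o(d)$. It lowers the entropy by at most $o(d)$. Indeed, with $p=\mu(K^c)$, (E1) gives
\[
h(\mu)\le(1-p)\,h(\mu(\cdot|K))+p\,dH(C/p)+\log2.
\]
The conditioned barycenters therefore belong to a core of $K$ whose parameters are within $O(\varepsilon)$ of those of $X_1$, and they bound its width from below. The same holds for $L$. Hence $\Phi_{C\varepsilon}\ge\phi-C\varepsilon$ for large $d$, where $C$ may depend on the pair and on $T$, but not on $\varepsilon$.

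By Lemma \ref{lem:stable}, $\liminf_d\Phi(K,L)\ge\phi$. By the same lemma and \eqref{eq:orlup}, $\limsup_d\Phi(K,L)\le\Phi_*$. Theorem \ref{thm:A}(ii) and Step 1 give the claimed convergence, since $\phi$ can be taken arbitrarily close to $\Phi_*$.

\emph{Step 4: centered balls.} Let $z_1=z_2=0$. For small $\varepsilon$, the choice $X_1=X_2=\varepsilon\,\mathrm{sign}(g)$ is admissible and gives $\Delta_*\ge(4/\pi-1)\varepsilon^2>0$. Symmetric variables independent of $g$ satisfy the constraint in $\Phi_*$, and symmetrization does not decrease entropy. So $\Phi_*\ge\sup_v(s_1(v)+s_2(v)-H(v))$.

Conversely, multiply $X_j$ by an independent random sign, and average the quantile functions over $g$ and this sign as in \eqref{eq:quantile}. The result is a centered variable satisfying the same Orlicz constraint. Its variance is at most $\E\Var(X_j|g)$, and its entropy is at least $h(X_j|g)$. This proves the reverse inequality.
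\end{proof}

\end{document}
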